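\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal M}}
\newcommand{\nn}{\nonumber}
\renewcommand{\Re}{\mbox{Re}\,}
\renewcommand{\Im}{\mbox{Im}\,}

\begin{document}

\title{On a lower bound for the charge asymmetry from the $\chi_{c1}$ and $\chi_{c2}$ states
in the processes $e^+e^-\to p\bar p$ and $p\bar p\to e^+e^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Model estimates of the charge asymmetry produced by $\chi_{c2}$ in $e^+e^-\leftrightarrow p\bar p$
range from below $10^{-3}$ to above $10\%$, and depend on unknown strong phases. We show that the
peak-to-peak variation of the asymmetry across the resonance obeys sharp two-sided bounds which contain
no phase. Unitarity, with exact recoil and all multipoles, then bounds it from below in terms of measured
quantities. When OZI-suppressed cuts are neglected, the variation in the forward direction is at least
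$4\%$ at $\chi_{c2}$ and at least $8\%$ at $\chi_{c1}$, which the earlier estimates omitted.
The limit $10^{-3}$ therefore does not hold. We also prove that in the nonrelativistic limit the two cuts of
$\chi_{c2}\to e^+e^-$ cannot cancel for any concave quark potential, and give a phase-independent sum rule
for the electronic widths which is valid for any beam energy spread.
\end{abstract}

\maketitle

\section{Introduction}

Zhou and Zou \cite{ZZ} pointed out that $\chi_{c2}$, formed through two photons, interferes with one-photon
annihilation in $e^+e^-\leftrightarrow p\bar p$. In a hadronic model they found an effect above $10\%$ at small
angles for most values of the unknown form factor phases. Kuraev, Bystritskiy, Bytev and Tomasi-Gustafsson
\cite{KBBT} recalculated it with a point-like proton and a two-gluon model of the $\chi_{c2}p\bar p$ vertex.
They concluded that the asymmetry is at most $10^{-3}$, below the nonresonant QED one. Neither paper considered
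$\chi_{c1}$.

More is now known about the leptonic vertex. The decays $\chi_{cJ}\to e^+e^-$ were first treated by K\"uhn,
Kaplan and Safiani \cite{KKS}, who also introduced the unitarity bound which we refine below. They were reconsidered
in Refs.~\cite{KV,CKT,JP}, with predictions for $\chi_{c2}$ between $0.06$ and $4$~eV. BESIII observed
$e^+e^-\to\chi_{c1}$ and found $\Gamma_{ee}=0.12^{+0.13}_{-0.08}$~eV \cite{BESchi}. Recently the analogous
asymmetry from $f_2(1270)$ in $e^+e^-\to\pi^+\pi^-$ was estimated in a form factor model, again up to an unknown
phase \cite{MR}. None of these works guarantees a minimal size of the asymmetry.

In this note we obtain such a guarantee, without a model for the proton or for the $\chi_{cJ}p\bar p$ vertex.
The phases decide where the asymmetry has its extrema, but hardly affect the difference between them. We bound this
difference from both sides, and combine the result with a lower bound on the electronic width.

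We work at lowest order in $\alpha$ with massless electrons. Each resonance is described by a Breit--Wigner pole on a
background which is constant over its width of $1$--$2$~MeV. The numerical bounds need one more assumption, the
neglect of OZI-suppressed cuts, which is stated in Sec.~\ref{sec:cuts}.

\section{Born approximation}

Let $E=\sqrt s$, and let $c=\cos\theta$, where $\theta$ is the angle between the electron and the proton in the center of
mass system. The one-photon cross section of $e^+e^-\to p\bar p$ and its transverse fraction are
\begin{equation}
\sigma_B=\frac{4\pi\alpha^2\beta}{3s}\Big(|G_M|^2+\frac{2M_p^2}{s}|G_E|^2\Big),\qquad
\eta=\frac{|G_M|^2}{|G_M|^2+2M_p^2|G_E|^2/s},
\label{born}
\end{equation}
where $\beta$ is the proton velocity. The leptons annihilate with $J_z=\pm1$. By parity it is enough to take
$J_z=+1$. The $p\bar p$ pair is a spin triplet, with projection $\lambda=0,\pm1$ on the proton direction.
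Up to phases, the normalized Born amplitudes are \cite{JW}
\begin{equation}
b_{\pm1}=\sqrt{\tfrac34\eta}\;d^1_{1,\pm1}(\theta),\qquad b_0=\sqrt{\tfrac32(1-\eta)}\;d^1_{10}(\theta),
\end{equation}
so that $d\sigma/dc=\sigma_BP_B$ with
\begin{equation}
P_B(c)=\sum_\lambda b_\lambda^2=\tfrac38\eta(1+c^2)+\tfrac34(1-\eta)(1-c^2).
\end{equation}
This distribution is even in $c$. We study the asymmetry
\begin{equation}
\A(c,E)=\frac{d\sigma(c)-d\sigma(-c)}{d\sigma(c)+d\sigma(-c)},
\end{equation}
which by detailed balance is the same for $p\bar p\to e^+e^-$.

\section{Asymmetry from $\chi_{cJ}$ in terms of partial widths}

A resonance of spin $J$, mass $M$ and width $\Gamma$ has the peak cross section $\sigma_J$ and line shape $\zeta$,
\begin{equation}
\sigma_J=\frac{4\pi(2J+1)}{M^2}\,\B_{ee}\B_{p\bar p},\qquad
r_J=\sqrt{\frac{\sigma_J}{\sigma_B}},\qquad
\zeta=\frac1{y+i},\qquad y=\frac{2(E-M)}{\Gamma}.
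\label{rJ}
\end{equation}
Here $\B$ denotes a branching fraction. The pair is in the $^3P_1$ wave for $\chi_{c1}$, and in the $^3P_2$ and
$^3F_2$ waves for $\chi_{c2}$. The most general normalized amplitudes are therefore
\begin{equation}
t_{\pm1}=(\pm1)^Je^{i\phi_1}\sqrt{\tfrac14(2J+1)f}\;d^J_{1,\pm1},\qquad
t_0=e^{i\phi_0}\sqrt{\tfrac12(2J+1)(1-f)}\;d^J_{10}.
\end{equation}
The number $f$ is the fraction of decays with $\lambda=\pm1$, and $f=1$ for $\chi_{c1}$. The phases $\phi_{0,1}$
are arbitrary and absorb those of $G_E$ and $G_M$. The cross section is
\begin{equation}
\frac{d\sigma}{dc}=\sigma_B\sum_\lambda|b_\lambda+r_J\zeta t_\lambda|^2
=\sigma_B\big[P_B+r_J^2|\zeta|^2P_J+2\Re(\zeta I_J)\big].
\label{dsig}
\end{equation}
We insert $d^1_{1,\pm1}=\frac12(1\pm c)$, $d^2_{1,\pm1}=\frac12(1\pm c)(2c\mp1)$,
$d^1_{10}=-\sin\theta/\sqrt2$ and $d^2_{10}=-\sqrt{3/2}\,c\sin\theta$. This gives
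\begin{align}
P_1&=\tfrac38(1+c^2), & I_1&=\tfrac34\,r_1\sqrt\eta\,e^{i\phi_1}c,\nn\\
P_2&=\tfrac58f(1-3c^2+4c^4)+\tfrac{15}4(1-f)c^2(1-c^2), &
I_2&=\tfrac{\sqrt{15}}4\,r_2\big[h_1e^{i\phi_1}c^3+h_0e^{i\phi_0}c(1-c^2)\big],
\label{PI}
\end{align}
where $h_1=\sqrt{\eta f}$ and $h_0=\sqrt{3(1-\eta)(1-f)}$.

\subsection{Variation of the asymmetry across the resonance}

The functions $P$ are even in $c$ and $I_J$ is odd. Writing $I_J/P_B=\xi_1+i\xi_2$, we have
\begin{equation}
\A=\frac{2(\xi_1y+\xi_2)}{y^2+N^2},\qquad N^2=1+r_J^2\frac{P_J}{P_B}.
\end{equation}
Read as a quadratic equation for $y$, this has a real solution when $N^2\A^2-2\xi_2\A-\xi_1^2\le0$. The extreme
values of the asymmetry are thus
\begin{equation}
\A_\pm=\frac{\xi_2\pm\sqrt{\xi_2^2+N^2\xi_1^2}}{N^2},\qquad \A_-\le0\le\A_+ .
\end{equation}
We call $\Delta\A(c)=\A_+-\A_-$ the swing. Since $N\ge1$,
\begin{equation}
\frac{2|I_J|}{P_BN^2}\le\Delta\A(c)\le\frac{2|I_J|}{P_BN},\qquad
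\tfrac12\Delta\A(c)\le\max_E|\A|\le\Delta\A(c).
\label{swing}
\end{equation}
The two bounds on $\Delta\A$ are attained for imaginary and real $I_J$ respectively. They differ by the factor $N$,
which is below $1.01$ in Table~\ref{tab:swing}. The modulus $|I_1|$ contains no phase. For $J=2$ and $c\ge0$,
\begin{equation}
\big|h_1c^3-h_0c(1-c^2)\big|\le\frac{4|I_2|}{\sqrt{15}\,r_2}\le h_1c^3+h_0c(1-c^2),
\label{I2}
\end{equation}
and both ends are attained. Eqs.~(\ref{swing}) and (\ref{I2}) are therefore the best bounds valid for all phases.
They also apply to the integrated forward--backward asymmetry $\A_{FB}$, if $I_J$, $P_B$ and $P_J$ are first
integrated over $0<c<1$.

In the forward direction only $\lambda=1$ survives, and
\begin{equation}
\frac{2\kappa}{1+\kappa^2}\le\Delta\A(1)\le\frac{2\kappa}{\sqrt{1+\kappa^2}},\qquad
\kappa=r_J\sqrt{\frac{(2J+1)f}{3\eta}}\ge r_J\sqrt{\frac{(2J+1)f}{3}} .
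\label{forward}
\end{equation}

For $\chi_{c2}$ one can also eliminate $f$. Let $\Delta_*$ be the larger of the swings at $c=1$ and $c=\frac12$.
At both angles $N^2\le N_*^2=1+5r_2^2/(3\eta)$. Call $h(c)$ the square bracket in $I_2$. At these angles
Eq.~(\ref{swing}) gives $|h|\le kP_B$ with $k=2\Delta_*N_*^2/(\sqrt{15}\,r_2)$. Now $|h(1)|=h_1$ and
$|8h(\frac12)-h(1)|=3h_0$, while $P_B(1)=3\eta/4$ and $8P_B(\frac12)=(18-3\eta)/4$. Hence $h_1\le3\eta k/4$ and
$h_0\le3k/2$. The identity $h_1^2/\eta+h_0^2/[3(1-\eta)]=1$ then yields
\begin{equation}
\Delta_*\ge\frac{2\sqrt{15}\,r_2}{N_*^2}\Big(9\eta+\frac{12}{1-\eta}\Big)^{-1/2}
\label{anyf}
\end{equation}
for all phases and all $f$.

\subsection{A sum rule for arbitrary energy spread}

Let the true collision energy be $E+\delta$, where $\delta$ has a probability density $p(\delta)$ with Fourier
transform $\tilde p(t)=\int d\delta\,p(\delta)e^{i\delta t}$. In the odd part of Eq.~(\ref{dsig}), $\zeta$ is then
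replaced by
\begin{equation}
\bar\zeta(E)=-\frac{i\Gamma}2\int_0^\infty dt\;\tilde p(t)\,e^{i(E-M)t-\Gamma t/2}.
\end{equation}
Only positive $t$ occur, so $\int dE\,\bar\zeta^2=0$. By Parseval's identity, for every $\phi$,
\begin{equation}
\int dE\,\big[\Re(e^{i\phi}\bar\zeta)\big]^2=\frac12\int dE\,|\bar\zeta|^2=\frac{\pi\Gamma}4D,\qquad
D=\Gamma\int_0^\infty dt\,e^{-\Gamma t}|\tilde p(t)|^2 .
\end{equation}
Write the resonant odd part of $d\sigma/dc$ as $X(E)\,c$ for $J=1$, with $Y=0$, and as
$X(E)\,c^3+Y(E)\,c(1-c^2)$ for $J=2$. Eqs.~(\ref{rJ}) and (\ref{PI}) give
\begin{equation}
\int dE\left[\frac{X^2}{\eta}+\frac{Y^2}{3(1-\eta)}\right]
=\frac{3\pi^2(2J+1)^2}{4M^2}\,\sigma_B\,\B_{p\bar p}\,\Gamma_{ee}\,D .
\label{sumrule}
\end{equation}
Both phases and $f$ have dropped out, so an energy scan determines $\Gamma_{ee}$ without a phase ambiguity.
For a Gaussian spread $\sigma_E$ one has $D=\sqrt\pi\,q\,e^{q^2}{\rm erfc}\,q$ with $q=\Gamma/(2\sigma_E)$.
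At $\sigma_E=0.75$~MeV this is $0.58$ for $\chi_{c1}$ and $0.83$ for $\chi_{c2}$.

\section{The $\gamma J/\psi$ and two-photon intermediate states}
\label{sec:cuts}

It remains to bound $\B_{ee}$ from below. Near the pole the symmetric $S$ matrix is
$S=S_0-i\,gg^T/(E-M+i\Gamma/2)$, where $|g_n|^2=\Gamma_n$ are the partial widths. Unitarity requires $S_0g^*=g$.
With $S_0=1+2iT$ this reads
\begin{equation}
\Im g_{ee}=\sum_nT_{ee,n}\,g_n^* .
\label{unit}
\end{equation}
The sum contains $\gamma J/\psi$, $\gamma\gamma$ (for $J=2$ only), and states which can be reached only through
annihilation of the charmed pair into gluons or other OZI-suppressed transitions. We denote the modulus of the last
contribution by $\epsilon_J\sqrt\Gamma$.

\subsection{Lower bound on the electronic width}

Let $x=M_\psi^2/M^2$ and $\Gamma_\psi=\Gamma(J/\psi\to e^+e^-)$. The partial waves of $e^+e^-\to\gamma J/\psi$ with
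total helicity $\nu$ are calculated in Appendix~\ref{app:A}. Up to a common sign,
\begin{equation}
T_\nu=\sqrt{\frac{3\alpha\Gamma_\psi}{M_\psi(1-x)}}\;\tau^J_\nu,\qquad
\tau^1_{0,1}=\frac{x}{\sqrt2},\ \sqrt{\frac x2};\qquad
\tau^2_{0,1,2}=\frac x{\sqrt6},\ \frac{\sqrt x}{3\sqrt2},\ \frac23 .
\label{tau}
\end{equation}
The decay amplitudes are $g_\nu=\sqrt{\Gamma\B_{\gamma\psi}}\,A_\nu$, where \cite{CLEO}
\begin{equation}
A_\nu=\sum_La_L\sqrt{\frac{2L+1}{2J+1}}\;\langle L,1;1,\nu-1|J,\nu\rangle .
\end{equation}
The real numbers $a_{1,2,3}$ are the measured E1, M2 and E3 amplitudes, with $\sum a_L^2=1$. The overlaps
$K_J=\sum_\nu\tau^J_\nu A_\nu$ are
\begin{align}
K_1&=\frac{\sqrt x+x}2\,a_1-\frac{\sqrt x-x}2\,a_2,\nn\\
K_2&=\frac{4+\sqrt x+x}{\sqrt{60}}\,a_1-\frac{4-\sqrt x-3x}{6\sqrt3}\,a_2+\frac{2-2\sqrt x+3x}{3\sqrt{15}}\,a_3 .
\end{align}
For two real photons only $\nu=2$ contributes, with $|T|=\sqrt2\,\alpha/3$. We use $|g_{ee}|\ge|\Im g_{ee}|$ and take
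the least favorable relative sign of the cuts. The result is
\begin{equation}
\sqrt{\B_{ee}}\;\ge\;K_J\sqrt{\frac{3\alpha\Gamma_\psi\B_{\gamma\psi}}{M_\psi(1-x)}}
-\frac{\sqrt2\,\alpha}3\sqrt{\B_{\gamma\gamma}}-\epsilon_J .
\label{Bee}
\end{equation}

\begin{table}[h]
\caption{\label{tab:in}Inputs from Ref.~\cite{PDG}, with $\B_{p\bar p}$ from Table I of Ref.~\cite{BESpp}, and the
derived $x$ and $K_J$. We use $M_\psi=3096.9$~MeV and $\Gamma_\psi=5.53$~keV.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
 & $M$ (MeV) & $\Gamma$ (MeV) & $\B_{\gamma\psi}$ & $\B_{\gamma\gamma}$ & $a_2$ & $a_3$ & $\B_{p\bar p}$ & $x$ & $K_J$\\
\hline
$\chi_{c1}$ & 3510.7 & 0.84 & 0.343 & 0 & $-0.067$ & --- & $8.16\cdot10^{-5}$ & 0.7782 & 0.832\\
$\chi_{c2}$ & 3556.2 & 1.98 & 0.195 & $2.92\cdot10^{-4}$ & $-0.110$ & $-0.003$ & $8.33\cdot10^{-5}$ & 0.7584 & 0.731
\end{tabular}
\end{ruledtabular}
\end{table}

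With the inputs of Table~\ref{tab:in},
\begin{equation}
\sqrt{\B_{ee}(\chi_{c1})}\ge2.04\cdot10^{-4}-\epsilon_1,\qquad
\sqrt{\B_{ee}(\chi_{c2})}\ge(1.30-0.59)\cdot10^{-4}-\epsilon_2 .
\label{Bnum}
\end{equation}
From here on we neglect $\epsilon_J$, which is also absent from the leading-order calculations \cite{KKS,KV,JP}.
This can be tested on individual channels. For the $\gamma\rho$ cut we apply Eq.~(\ref{tau}) with the $\rho$ mass and
electronic width, together with $K_J^2\le\sum_\nu(\tau^J_\nu)^2$. The branching fractions are $2.2\cdot10^{-4}$ for
$\chi_{c1}$ and below $2\cdot10^{-5}$ for $\chi_{c2}$ \cite{PDG}. This cut thus adds at most $1.1\cdot10^{-6}$ to
$\epsilon_1$ and $1.4\cdot10^{-6}$ to $\epsilon_2$. We then have
\begin{equation}
\Gamma_{ee}(\chi_{c1})\ge0.035~\mbox{eV},\qquad \Gamma_{ee}(\chi_{c2})\ge0.010~\mbox{eV}.
\label{Gnum}
\end{equation}
The first limit agrees with the measurement \cite{BESchi}. The value usually quoted from Ref.~\cite{KKS}, about
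$0.045$~eV, corresponds to the soft-photon limit $K_1=1$. It overestimates the absorptive part, and so cannot be used
as a strict bound.

\subsection{Absence of a cancellation between the two cuts}

For $\chi_{c2}$ the two cuts do have opposite signs \cite{JP}, and one may ask whether the positivity of
Eq.~(\ref{Bee}) is an accident of the data. In the nonrelativistic limit it is not. There $K_1=1$, $K_2^2=3/5$ and
$M_\psi(1-x)=2\omega$, where $\omega$ is the photon energy. The standard leading-order widths are
\begin{equation}
\Gamma_\psi=\frac{e_c^2\alpha^2R_S(0)^2}{m_c^2},\qquad
\Gamma_{\gamma\gamma}=\frac{36}5\frac{e_c^4\alpha^2R_P'(0)^2}{m_c^4},\qquad
\Gamma_{\gamma\psi}=\frac{16e_c^2\alpha\,\omega\,{\cal Z}^2}{m_c^2},\qquad
{\cal Z}=\frac13\int_0^\infty dr\,R_S\,(r^2R_P)' .
\end{equation}
Here $R_S$ and $R_P$ are the normalized $1S$ and $1P$ radial functions, and $\Gamma_{\gamma\gamma}$ refers to
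$\chi_{c2}$. Substitution shows that for $J=2$ the first term of Eq.~(\ref{Bee}) is $3w$ times the second, with
\begin{equation}
w=\frac{R_S(0)\,{\cal Z}}{R_P'(0)} .
\end{equation}
This overlap appears in Ref.~\cite{JP}, where the widths were evaluated numerically for five potentials.
In Appendix~\ref{app:B} we prove that
\begin{equation}
w\ge\tfrac12
\label{w}
\end{equation}
for every nondecreasing potential which is concave as a function of $r^2$, with equality for the oscillator. This
class contains all increasing concave potentials, and hence the static potential of QCD \cite{Bachas}. If $1S$ is the
only $S$ level below $1P$, as in charmonium and bottomonium, it follows that at leading order
\begin{equation}
\Gamma_{ee}(^3P_2)\ge2\alpha^2\big(w-\tfrac13\big)^2\Gamma_{\gamma\gamma}\ge\frac{\alpha^2}{18}\Gamma_{\gamma\gamma},\qquad
\Gamma_{ee}(^3P_1)\ge\frac{10}3\alpha^2w^2\Gamma_{\gamma\gamma}\ge\frac{5\alpha^2}6\Gamma_{\gamma\gamma}.
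\label{potbound}
\end{equation}
For charmonium the right-hand sides are $0.0017$~eV and $0.026$~eV. The data in Eq.~(\ref{Bnum}) correspond to
$w\approx0.74$.

\subsection{Size of the asymmetry}

At $s=12.4~\mbox{GeV}^2$, between the two resonances, E835 measured $|G_M|\approx1.5\cdot10^{-2}$ assuming
$|G_E|=|G_M|$ \cite{E835ff}. This gives $\sigma_B\approx1.5$~pb. We use the conservative value $\sigma_B=2$~pb.
To good accuracy the swings scale as $\sigma_B^{-1/2}$, so newer data \cite{BESff} are easily substituted. The
helicity fraction is also measured, $1-f=0.13\pm0.08$ \cite{E835hel}.

Eqs.~(\ref{rJ}) and (\ref{Bnum}) give $r_1\ge0.045$ and $r_2\ge0.020$. The errors of the decay inputs change these
numbers by about $3\%$ and $5\%$. Our lower bounds increase with $r_J$ as long as the resonant cross section stays below
the continuum, which covers electronic widths up to about $10$~eV. Eq.~(\ref{forward}) with $f\ge0.7$ and $\eta\le1$
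gives $9.0\%$ for $\chi_{c1}$ and $4.3\%$ for $\chi_{c2}$. Allowing for the input errors,
\begin{equation}
\Delta\A(1)\ge8\%\quad\mbox{at }\chi_{c1},\qquad \Delta\A(1)\ge4\%\quad\mbox{at }\chi_{c2},
\label{main}
\end{equation}
for all phases. Other angles are shown in Table~\ref{tab:swing}.

The conclusion for $\chi_{c2}$ survives if either of two inputs is removed. Without any information on $f$,
Eq.~(\ref{anyf}) with $|G_E|=|G_M|$ gives $\Delta_*\ge1.5\%$. If the radiative decay data are replaced by the
leading-order bound (\ref{potbound}), the forward swing is still about $1.8\%$ or more.

\begin{table}[h]
\caption{\label{tab:swing}The swing in percent for $\sigma_B=2$~pb, $|G_E|=|G_M|$ and $f(\chi_{c2})=0.87$.
Ranges cover all phases.}
\begin{ruledtabular}
\begin{tabular}{clcccc}
 & $\Gamma_{ee}$ & $r_J$ & $\Delta\A(1)$ & $\Delta\A(0.8)$ & $\Delta\A_{FB}$\\
\hline
$\chi_{c1}$ & bound (\ref{Gnum}) & $\ge0.045$ & $\ge9.6$ & $\ge8.8$ & $\ge6.3$\\
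$\chi_{c1}$ & $0.12$~eV \cite{BESchi} & $0.083$ & $18$ & $16$ & $12$\\
$\chi_{c2}$ & bound (\ref{Gnum}) & $\ge0.020$ & $\ge5.1$ & $\ge2.6$ & $\ge1.2$\\
$\chi_{c2}$ & $0.13$~eV \cite{JP} & $0.073$ & $19$ & $9$--$13$ & $5$--$8$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Z-boson and QED contributions}

The nonresonant asymmetries were estimated as about $10^{-3}$ from $Z$ exchange and about $10^{-2}$ from QED
\cite{KBBT,Ahmadov}. Both are constant over a few MeV. To first order they shift $\A_+$ and $\A_-$ equally and cancel in
the swing. A smooth background therefore cannot hide the effect, since the total asymmetry must reach at least half of
the swing in modulus.

In $e^+e^-$ collisions, initial-state radiation and the beam spread smear the energy. The bounds above refer to the
cross section before this smearing. With a cut $\omega_{\max}=100$~MeV on the radiated energy, we estimate that radiation
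reduces the swing by a factor of order $(\Gamma/\omega_{\max})^{\beta_e}\approx0.7$, where
$\beta_e=(2\alpha/\pi)[\ln(s/m_e^2)-1]$. In the soft-photon approximation both effects can be included in
$p(\delta)$ in Eq.~(\ref{sumrule}). In $p\bar p\to e^+e^-$ the leptons radiate after the resonance has decayed and do
not shift its formation energy.

\section{Conclusion}

We have bounded the swing of the resonant asymmetry in $e^+e^-\leftrightarrow p\bar p$ from both sides, for arbitrary
phases, in Eqs.~(\ref{swing})--(\ref{anyf}). With the unitarity bound (\ref{Bee}) this gives Eq.~(\ref{main}). Near the
resonances and at small angles, the peak asymmetries are therefore ordered as
\begin{equation}
|\A_{\chi_{c1}}|\ge4\cdot10^{-2},\quad|\A_{\chi_{c2}}|\ge2\cdot10^{-2}\quad>\quad
|\A_{QED}|\sim10^{-2}\quad>\quad|\A_Z|\sim10^{-3}.
\end{equation}
In Ref.~\cite{KBBT} the resonance was the smallest of the three sources. The normalization of the Born term can account
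for most of the difference. For a point-like proton Eq.~(\ref{born}) gives $\sigma_B=6.6$~nb, over three thousand times
the measured value. Using it in Eq.~(\ref{rJ}) lowers our $5\%$ to $9\cdot10^{-4}$.

Our results support the order of magnitude found in Ref.~\cite{ZZ}. They show in addition that no choice of phases or of
the $\chi_{c2}p\bar p$ vertex removes the effect, and that a larger effect is guaranteed at $\chi_{c1}$.

Two limitations remain. We have not bounded the full sum of OZI-suppressed cuts. A nonzero $\epsilon_J$ weakens the
lower bounds as shown in Eq.~(\ref{Bnum}). We have also not calculated the dispersive part of the electronic amplitude, so
our upper bounds need $\Gamma_{ee}$ as an input. The sum rule (\ref{sumrule}) provides a way to measure it.

\appendix

\section{The partial waves of $e^+e^-\to\gamma V$}
\label{app:A}

Let the vector meson $V$ couple to the electron as $g_V\bar e\gamma^\mu e\,V_\mu$, so that
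$\Gamma(V\to e^+e^-)=g_V^2M_V/(12\pi)$. Put $x=M_V^2/s$ and $z=1-x=2\omega/\sqrt s$. We take the third axis along the
photon, and denote by $\lambda$ and $m$ the spin projections of the photon and of $V$ on this axis. Here $\theta$ is the
angle between the photon and the electron, $C=\cos(\theta/2)$ and $S=\sin(\theta/2)$.

For $J_z=+1$ the lepton spinors reduce to the two-component spinors $u=(C,-S)^T$ and $v=(S,C)^T$. Up to an overall phase,
the two tree diagrams give
\begin{equation}
\M=\frac{eg_V}{z}\,v^\dagger\left[\frac{U(uu^\dagger-z\Pi)\,\varepsilon}{S^2}
+\frac{\varepsilon\,(z\Pi-vv^\dagger)U}{C^2}\right]u,\qquad \Pi={\rm diag}(1,0).
\end{equation}
The matrices $\varepsilon$ and $U$ are the conjugate polarization vectors of the photon and of $V$, contracted with
$\sigma^\mu=(1,\vec\sigma)$. For projection $\pm1$ either matrix equals $\pm\sqrt2\,\sigma_\mp$, where
$\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. For $m=0$, $U={\rm diag}(-1,x)/\sqrt x$. Multiplying out,
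\begin{equation}
\M_{\lambda=+1}=-\frac{\sqrt2\,eg_V}{zSC}\,(xS,\,C)\,U\binom{C}{-S},\qquad
\M_{\lambda=-1}=\frac{\sqrt2\,eg_V}{zSC}\,(S,\,C)\,U\binom{xC}{-S}.
\end{equation}
The six amplitudes combine into
\begin{equation}
\M_{\lambda m}=-\frac{4eg_V}{z}\,\lambda\,x^{(1-\lambda m)/2}\,\frac{d^1_{1m}(\theta)}{\sin\theta}.
\end{equation}
As a check, the sum of their squares is proportional to $(1+x^2)/\sin^2\theta-z^2/2$, the known angular distribution of
initial-state radiation \cite{BM}.

The partial wave between helicity states is $(\sqrt z/32\pi)\int dc\,\M\,d^J_{1\nu}$, with $\nu=\lambda+m$. Passing to
parity eigenstates on both sides multiplies it by $2$. Taking $\lambda=+1$, we obtain up to a common sign
\begin{equation}
T_\nu=\frac{eg_V}{4\pi\sqrt z}\,\tau^J_\nu,\qquad
\tau^J_\nu=(-1)^J\,x^{1-\nu/2}\int_{-1}^1\frac{dc}{\sin\theta}\;d^1_{1,\nu-1}\,d^J_{1\nu}.
\end{equation}
With $d^2_{12}=\frac12(1+c)\sin\theta$, all integrands are polynomials in $c$. For $J=1$ and $\nu=0,1$ they are
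$-(1\mp c)/(2\sqrt2)$. For $J=2$ and $\nu=0,1,2$ they are
\begin{equation}
-\sqrt{\tfrac38}\,c(1-c),\qquad -\frac{(1+c)(2c-1)}{2\sqrt2},\qquad \frac{(1+c)^2}4 .
\end{equation}
Integration gives Eq.~(\ref{tau}). For two photons we set $x=0$ and $g_V=e$, and divide by $\sqrt2$ for identical
particles. This leaves $T_2=\sqrt2\,\alpha/3$.

\section{The inequality for the overlap $w$}
\label{app:B}

Let $V(r)$ be the potential multiplied by $m_c$, and let $E_S$ and $E_P$ be the $1S$ and $1P$ energies in the same units.
We assume that $V$ is nondecreasing, concave in $r^2$, no more singular than $1/r$, and binds both states. The functions
$R_S$ and $R_P$ are positive. The proof uses Wronskian comparisons of the kind developed in Ref.~\cite{GM}.

Put $W=-R_S'/R_S$. In $(r^2R_S')'=r^2(V-E_S)R_S$ the right side changes sign once, from negative to positive, and
$r^2R_S'$ vanishes at $0$ and $\infty$. Hence $W>0$.

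We next show that $W/r$ is nonincreasing. Fix $r_0$, and put $b=W(r_0)/r_0$ and $G=e^{-br^2/2}$. Then
\begin{equation}
\big[r^2GR_S\,(br-W)\big]'=r^2GR_S\,Q,\qquad Q=V-E_S-b^2r^2+3b .
\label{wronsk}
\end{equation}
The square bracket vanishes at $0$, $r_0$ and $\infty$. So $Q\ge0$ at some point below $r_0$ and at some point above it.
Since $Q$ is concave in $r^2$, it follows that $Q(r_0)\ge0$. At $r=r_0$, Eq.~(\ref{wronsk}) reads $b-W'(r_0)=Q(r_0)$.
Thus $W'\le W/r$ at every point, as claimed.

Now write $R_P=r\,g(r)R_S$, with $g>0$. The two radial equations give
\begin{equation}
(r^4R_S^2\,g')'=r^4R_S^2\,g\,\Big[\frac{2W}r-(E_P-E_S)\Big].
\end{equation}
The right side changes sign at most once, from positive to negative, and $r^4R_S^2g'$ vanishes at $0$ and $\infty$.
Hence $g'\ge0$. Two integrations by parts give
\begin{equation}
{\cal Z}=-\frac16\int_0^\infty dr\,r^3g\,(R_S^2)'
=\frac12\int_0^\infty dr\,r^2R_S^2\Big(g+\frac{rg'}3\Big)\ge\frac{g(0)}2 .
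\end{equation}
Since $R_P'(0)=g(0)R_S(0)$, this is Eq.~(\ref{w}). Equality requires $g$ to be constant. Then $W$ is proportional to $r$,
and the potential is that of the oscillator.

\end{document}
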